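\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the limit theorems for the first layers\\
of the random convex hull peeling in the unit ball}
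\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calka and Quilan obtained expectation asymptotics, variance asymptotics and a
central limit theorem for the face numbers and the defect intrinsic volumes of
the $n$-th layer of the convex hull peeling of a Poisson point process in the
unit ball. We give a short proof which treats all these functionals at once.
It rests on a deterministic fact: the effect of an inserted point on the
$n$-th layer travels along a chain of at most $n$ caps which avoid the interior
of the $n$-th hull. The positivity of the limiting variance is deduced from
that of the limiting expectation. The proof also removes the logarithmic factor
from the rate in the central limit theorem, as Calka and Quilan conjectured.
\end{abstract}

\section{Introduction}

\subsection{Context}

The asymptotic theory of random polytopes goes back to R\'enyi and Sulanke
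\cite{RS63}. For the convex hull of a Poisson point process in a ball, it now
includes central limit theorems \cite{R05}, limiting variances \cite{CSY}, and
Berry--Esseen bounds of the order of the inverse standard deviation for the
number of faces \cite{LSY19}.

If the points on the boundary of the hull are deleted and the construction is
repeated, one obtains a nested sequence of polytopes. This is the \emph{convex
hull peeling}, which Barnett \cite{B76} proposed as a way of ranking
multivariate observations. Dalal \cite{D04} found the order of the number of
layers of a uniform sample, and Calder and Smart \cite{CS20} identified the
macroscopic shape of the layers.

A layer with a fixed index $n$ is invisible at that scale. Its limit theory is
due to Calka and Quilan, first in the ball \cite{CQ1} and then in a simple
polytope \cite{CQ2}. In \cite{CQ1}, each functional is written as a sum of
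scores, and the ball is mapped to a half-space in which caps become approximate
paraboloids. Stabilization of the scores is established by several
probabilistic inductions on the layer, in width and in height. The limiting
constants are shown to be positive by constructing and perturbing trees of
points, and the central limit theorem follows the dependency graph argument of
\cite{CSY}. Our purpose is to prove the two main theorems of \cite{CQ1} without
these steps.

\subsection{Model}

Let $d\ge2$. For a finite set $X\subset\R^d$ and $j\ge1$, put
\[
X_1=X,\qquad X_{j+1}=X\cap\inte\conv(X_j),\qquad \conv_j(X)=\conv(X_j).
\]
The $j$-th \emph{layer} of $X$ is the boundary of $\conv_j(X)$. A face of a
polytope is its intersection with a supporting hyperplane, and $f_k$ denotes
the number of $k$-dimensional faces. Let $\cP_\la$ be a Poisson point process
with intensity measure $\la\,\dd x$ in the closed unit ball $\B^d$. The
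variables under study are
\[
N_{n,k,\la}=f_k(\conv_n(\cP_\la))\quad\text{and}\quad
V_{n,k,\la}=V_k(\B^d)-V_k(\conv_n(\cP_\la)),
\]
where $V_k$ is the $k$-th intrinsic volume. For a non-constant
square-integrable variable $Z$, we write
\[
d_K(Z)=\sup_{t\in\R}\bigg|\P\bigg(\frac{Z-\E Z}{\sqrt{\Var Z}}\le t\bigg)
-\P(\mathcal N(0,1)\le t)\bigg|.
\]

\subsection{Main results}

\begin{thm}\label{thm:faces}
Let $n\ge1$ and $0\le k\le d-1$. As $\la\to\infty$, the quantities
\[
\la^{-\frac{d-1}{d+1}}\,\E N_{n,k,\la}\quad\text{and}\quad
\la^{-\frac{d-1}{d+1}}\Var N_{n,k,\la}
\]
converge to limits in $(0,\infty)$, and
$d_K(N_{n,k,\la})=O\big(\la^{-\frac{d-1}{2(d+1)}}\big)$.
\end{thm}

\begin{thm}\label{thm:volumes}
Let $n\ge1$ and $1\le k\le d$. As $\la\to\infty$, the quantities
\[
\la^{\frac{2}{d+1}}\,\E V_{n,k,\la}\quad\text{and}\quad
\la^{\frac{d+3}{d+1}}\Var V_{n,k,\la}
\]
converge to limits in $(0,\infty)$, and
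$d_K(V_{n,k,\la})=O\big(\la^{-\frac{d-1}{2(d+1)}}\big)$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{CQ1}, except that the bounds on $d_K$
given there carry an additional factor $(\log\la)^{3d+1}$. That the factor can
be removed is conjectured in \cite[Section 6]{CQ1}. Formulas for the limits are
given in Theorems \ref{thm:mean} and \ref{thm:var}.

The proof follows a single quantity, the \emph{add-one cost}, which is the
change in the functional when one point is inserted. It has four steps.
\begin{itemize}
\item An inserted point acts only along chains of at most $n$ caps which avoid
the interior of the $n$-th hull (Lemma \ref{lem:chain}). This is the only
induction on the layer beyond monotonicity, and it is deterministic.
\item Such caps are small with high probability, because a box containing one
point on average carries $n$ layers with a fixed positive probability. This
localizes the cost and bounds its moments.
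\item The cost converges under an \emph{affine} rescaling. An affine map
commutes with the peeling, and the rescaled configuration in a bounded window
is eventually constant, so no approximation of the layers is involved.
\item The derivative of the mean, the variance and $d_K$ are all controlled by
the cost. Since the mean has a non-zero leading term, the limiting cost is not
zero, and hence neither is the limiting variance.
\end{itemize}

We use no result of \cite{CQ1}, and no other result on random polytopes. The
external inputs are the Crofton and Blaschke--Petkantschin formulas
\cite{SW08} and two general theorems on Poisson functionals, from \cite{LP11}
and \cite{LPS16}. Each is stated where it is needed.

Several ideas come from earlier work. The monotonicity of the peeling is due to
Dalal \cite{D04}. Finding $n$ layers inside a small convex set and transferring
them by monotonicity is the method of \cite[Section 2.2]{CQ2}, and is in the
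spirit of \cite{D04}. The approach to limiting variances through add-one costs
goes back to Penrose and Yukich \cite{PY01}. Second-order Poincar\'e
inequalities were applied to the first layer in \cite{TTW18,LSY19,T26}. The
affine comparison of a ball with a paraboloid is classical, see \cite{R05} and
the cell problem of \cite{CS20}. Our lower bound for the variance is the usual
projection on the first chaos, compared with the derivative of the mean as in
the Cram\'er--Rao inequality. To our knowledge, the chain argument and the rate
for $n\ge2$ are new.

\subsection{Outline}

Section \ref{sec:rescaling} sets up the rescaling, puts the two functionals in
a common form and states the formulas for the limits. Section \ref{sec:stab}
proves that the cost stabilizes. Section \ref{sec:lp} deduces its moment bounds
and its convergence. The theorems are proved in Section \ref{sec:proofs}, and
Section \ref{sec:conclusion} contains a few remarks.

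\section{Rescaling and add-one costs}\label{sec:rescaling}

From now on $n$ and $k$ are fixed, $\la\ge1$, and
\[
\eps=\la^{-\frac1{d+1}},\qquad \gamma=\frac{d-1}{d+1},\qquad
\omega_d=\Vol_{d-1}(\S^{d-1}).
\]
The letters $c,c_1,c_2$ stand for positive constants which depend on $d,n,k$
only and may differ between occurrences.

\subsection{Caps and scaling transformation}

A \emph{cap} is a non-empty intersection of $\B^d$ with a closed half-space.
It can be written
\[
C(u,r)=\{x\in\B^d:\langle x,u\rangle\ge\cos r\},
\]
with $u\in\S^{d-1}$ and \emph{radius} $r\in[0,\pi]$. We put $C(u,r)=\B^d$ for
$r>\pi$, and denote the geodesic distance on $\S^{d-1}$ by $\theta$.

\begin{lem}\label{lem:caps}
\emph{(i)} If $\theta(u,w)+s\le r$, then $C(w,s)\subset C(u,r)$.

\emph{(ii)} If $C(w,s)$ meets $C(u,r)$, then $\theta(u,w)\le r+s$, and hence
$C(w,s)\subset C(u,r+2s)$.

\emph{(iii)} We have $\Vol_d(C(u,r))\le c_1r^{d+1}$. If $0<r\le1$, then
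$C(u,r)$ contains a rectangular box of volume $c_2r^{d+1}$.
\end{lem}

\begin{proof}
The cap $C(u,r)$ is the convex hull of the geodesic ball of $\S^{d-1}$ with
centre $u$ and radius $r$, which gives (i). For (ii), start from a common point
of the two caps and move in a direction whose scalar products with $u$ and $w$
are non-negative. One reaches the sphere without leaving either cap, so the two
geodesic balls meet. For $r\le1$, the cap lies between a cone and a cylinder of
base radius $\sin r$ and height $1-\cos r$. This gives (iii), the upper bound
being trivial for $r>1$.
\end{proof}

A point $x$ with $0<\|x\|<1$ can be written $x=u\cos\delta$ with
$u\in\S^{d-1}$ and $\delta=\delta(x)\in(0,\pi/2)$. It belongs to $C(u,\delta)$
and to no cap of smaller radius.

Our scaling transformation is the affine map
\[
A_\la(v,h)=(\eps v,\,1-\eps^2h),\qquad (v,h)\in\R^{d-1}\times\R,
\]
which divides volumes by $\la$. We take one Poisson point process $\cP$ of
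intensity $1$ in $\R^d$ and realize all the processes $\cP_\la$ as
$\cP_\la=A_\la(\cP)\cap\B^d$. Let $e_d=(0,\dots,0,1)$. For $0<t\le\pi/\eps$,
\[
A_\la^{-1}\big(C(e_d,t\eps)\big)=\big\{(v,h):\|v\|^2+\eps^2h^2\le2h,\
h\le\eps^{-2}(1-\cos(t\eps))\big\}.
\]
This set is included in the bounded window
$W_t=\{(v,h):\|v\|^2\le2h\le t^2\}$, and it contains any given interior point
of $W_t$ once $\la$ is large. So for each $t>0$, almost surely,
\begin{equation}\label{eq:window}
\cP_\la\cap C(e_d,t\eps)=A_\la(\cP\cap W_t)
\quad\text{for all large }\la .
\end{equation}

For a rotation-invariant integrable function $g$, polar coordinates give
\begin{equation}\label{eq:polar}
\la\int_{\B^d}g(x)\,\dd x=\omega_d\,\la^{\gamma}\int_0^{\eps^{-2}}
g(A_\la(0,h))\,(1-\eps^2h)^{d-1}\,\dd h .
\end{equation}
At $x=A_\la(0,h)$ with $0<h<\eps^{-2}$, we have $1-\cos\delta(x)=\eps^2h$.
Therefore
\begin{equation}\label{eq:depth}
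\delta(x)/\eps\ge\sqrt{2h},\qquad\text{and}\qquad
\delta(x)/\eps\to\sqrt{2h}\quad\text{as }\la\to\infty.
\end{equation}

\subsection{Properties of the layers}

An immediate induction on $j$ shows that
\begin{equation}\label{eq:monotone}
X_{j+1}\subset X_j,\qquad X\subset Y\Rightarrow X_j\subset Y_j,\qquad
(AX)_j=A(X_j)
\end{equation}
for every affine bijection $A$. Below, $X$ and $Y$ are finite subsets of
$\B^d$. We write both functionals in the form
\[
F(X)=\mu(\cT(X)),
\]
where $\cT(X)$ is a family of convex sets meeting $\B^d$ and $\mu$ is a
measure.
\begin{itemize}
\item In the \emph{face case}, $\cT(X)$ is the set of $k$-faces of
$\conv_n(X)$ and $\mu$ is the counting measure. Thus
$F(\cP_\la)=N_{n,k,\la}$. We put $\beta=0$.
\item In the \emph{volume case}, $\cT(X)$ is the set of $(d-k)$-dimensional
affine subspaces, or \emph{flats}, which meet $\B^d$ but not $\conv_n(X)$.
Crofton's formula \cite[Theorem 5.1.1]{SW08} states that the suitably
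normalized motion-invariant measure $\mu$ on flats satisfies
$\mu\{T:T\cap K\ne\varnothing\}=V_k(K)$ for all compact convex sets $K$. Thus
$F(\cP_\la)=V_{n,k,\la}$. We put $\beta=1$.
\end{itemize}
In both cases we set $F_\la=\la^\beta F$. A cap is called \emph{$X$-vacant} if
it does not meet $\inte\conv_n(X)$. If $X\subset Y$, then every $Y$-vacant cap
is $X$-vacant. The next two lemmas are all that the stabilization requires of
$\cT$ and $\mu$.

\begin{lem}\label{lem:witness}
For each $T\in\cT(X)$, there is an $X$-vacant cap $C\supset T\cap\B^d$ such
that $T\in\cT(Y)$ whenever $Y_n\cap C=X_n\cap C$.
\end{lem}

\begin{proof}
In the face case, take a hyperplane which supports $\conv_n(X)$ along $T$, and
let $C$ be the cap on the side opposite to the polytope. If
$Y_n\cap C=X_n\cap C$, then $Y_n$ has no point strictly beyond the hyperplane,
and its points on the hyperplane have convex hull $T$. In the volume case, let
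$C$ be cut out by a closed half-space which contains $T$ and misses
$\conv_n(X)$. If $Y_n\cap C=\varnothing$, this half-space misses $\conv_n(Y)$
as well.
\end{proof}

\begin{lem}\label{lem:mass}
For $C=C(u,r)$, we have
\[
\la^\beta\mu\{T\in\cT(Y):T\cap\B^d\subset C\}\le
c\,\big(1+\#(Y\cap C)+\la r^{d+1}\big)^d.
\]
\end{lem}

\begin{proof}
A $k$-face included in $C$ is determined by $k+1\le d$ affinely independent
vertices, which lie in $Y\cap C$. This settles the face case. In the volume
case, let $z(T)$ be the point of $T$ nearest to the origin. The image of $\mu$
under $z$ is rotation invariant, and it gives mass $t^kV_k(\B^d)$ to $t\B^d$.
So it has density $c\|z\|^{k-d}$. The flats under consideration satisfy
$z(T)\in C$, and hence their measure is at most $c\,r^{d+1}$. This follows from
Lemma \ref{lem:caps}(iii) if $r\le1$, and from the bound $V_k(\B^d)$ if $r>1$.
\end{proof}

\subsection{Add-one costs}

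For a function $f$ of finite point sets, we write $X^x=X\cup\{x\}$,
\[
D_xf(X)=f(X^x)-f(X)\quad\text{and}\quad D^2_{x,y}f(X)=D_xf(X^y)-D_xf(X).
\]
The rescaled cost at height $h\in(0,\eps^{-2})$ is
\[
\Delta_\la(h)=D_xF_\la(\cP_\la),\qquad x=A_\la(0,h),
\]
and we put $\Delta_\la(h)=0$ for $h\ge\eps^{-2}$. To describe its limit, let
$t>0$ and
\[
K=\conv_n(\cP\cap W_t),\qquad K'=\conv_n\big((\cP\cap W_t)\cup\{(0,h)\}\big).
\]
Let $\cS$ be the set of flats which meet $K'$ but not $K$. For a flat $T$, let
$\tau(T)\in[0,1]$ be the length of the orthogonal projection of $e_d$ on the
linear space parallel to $T$. Define
\begin{equation}\label{eq:limitcost}
\Delta_{\infty,t}(h)=\begin{cases}
f_k(K')-f_k(K)&\text{in the face case,}\\[1mm]
-\int_{\cS}(1-\tau(T)^2)^{-\frac{d+1}2}\,\mu(\dd T)&\text{in the volume case,}
\end{cases}
\end{equation}
where the value $-\infty$ is allowed. Proposition \ref{prop:conv} shows that
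$\Delta_{\infty,t}(h)$ converges in probability, as $t\to\infty$, to a
square-integrable variable $\Delta(h)$.

Finally, give the points of $\cP$ independent uniform marks in $[0,1]$, and let
$\cP^{[s]}$ be the set of points with mark less than $s$. The first- and
second-order assertions of Theorems \ref{thm:faces} and \ref{thm:volumes} are
contained in the following statements, which hold in both cases.

\begin{thm}\label{thm:mean}
We have
\[
\lim_{\la\to\infty}\la^{-\gamma}\,\E F_\la(\cP_\la)
=\frac{\omega_d}{\gamma-\beta}\int_0^\infty\E\Delta(h)\,\dd h\in(0,\infty).
\]
\end{thm}

\begin{thm}\label{thm:var}
We have
\[
\lim_{\la\to\infty}\la^{-\gamma}\Var F_\la(\cP_\la)
=\omega_d\int_0^\infty\!\!\int_0^1
\E\Big[\E\big[\Delta(h)\,\big|\,\cP^{[s]}\big]^2\Big]\dd s\,\dd h\in(0,\infty).
\]
\end{thm}

\section{Stabilization}\label{sec:stab}

\subsection{Stabilization for deterministic point sets}

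An \emph{$X$-chain} of length $m\ge1$ is a sequence $C_1,\dots,C_m$ of
$X$-vacant caps in which consecutive caps meet. It \emph{starts} at each point
of $C_1$ and \emph{ends} at each point of $C_m$.

\begin{lem}\label{lem:chain}
Let $X\subset Y$ and let $T$ belong to the symmetric difference
$\cT(X)\triangle\cT(Y)$. Then $T\cap\B^d$ is included in the last cap of an
$X$-chain of length at most $n$ which starts at a point of $Y\setminus X$.
\end{lem}

\begin{proof}
We first show, for $1\le j\le n$, that each $y\in Y_j\setminus X_j$ either
belongs to $Y\setminus X$ or is the end of an $X$-chain of length at most $j-1$
starting in $Y\setminus X$. This is clear for $j=1$. Assume it for some $j<n$,
and let $y\in Y_{j+1}\setminus X_{j+1}$ be a point of $X$. Then $y$ is interior
to $\conv(Y_j)$ but not to $\conv(X_j)$. So there is a unit vector $u$ with
$\langle\cdot,u\rangle\le\langle y,u\rangle$ on $X_j$, and there is $z\in Y_j$
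with $\langle z,u\rangle>\langle y,u\rangle$. In particular
$z\in Y_j\setminus X_j$. The cap
$\{x\in\B^d:\langle x,u\rangle\ge\langle y,u\rangle\}$ contains $z$ and $y$. It
is $X$-vacant because it misses $\inte\conv_j(X)\supset\inte\conv_n(X)$. We
append it to the chain ending at $z$, or take it alone if $z\in Y\setminus X$.
This completes the induction.

Now apply Lemma \ref{lem:witness} to whichever of the families $\cT(X)$ and
$\cT(Y)$ contains $T$. We obtain an $X$-vacant cap $C\supset T\cap\B^d$. Since
$T$ is not in the other family, $X_n\cap C\ne Y_n\cap C$. So $C$ contains a
point of $Y_n\setminus X_n$, and we append $C$ in the same way.
\end{proof}

Let $U(x,X)$ be the union of the caps of all $X$-chains of length at most $2n$
which start at $x$.

\begin{lem}\label{lem:local}
Let $X\subset Y$ and $x\in\B^d$.

\emph{(i)} Every $T\in\cT(Y)\triangle\cT(Y^x)$ satisfies
$T\cap\B^d\subset U(x,X)$.

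\emph{(ii)} If $Y\setminus X$ does not meet $U(x,X)$, then $D_xF(Y)=D_xF(X)$.
\end{lem}

\begin{proof}
A chain for a superset of $X$ is an $X$-chain, so (i) follows from Lemma
\ref{lem:chain}. For (ii), we write
\[
D_xF(Y)-D_xF(X)=\int\big(\ind_{\cT(Y^x)}-\ind_{\cT(Y)}
-\ind_{\cT(X^x)}+\ind_{\cT(X)}\big)\,\dd\mu .
\]
Suppose that the integrand does not vanish at $T$. Pairing the four terms in
the two natural ways, we see that $T$ belongs to each of the sets
\[
\big(\cT(Y)\triangle\cT(Y^x)\big)\cup\big(\cT(X)\triangle\cT(X^x)\big)
\quad\text{and}\quad
\big(\cT(X^x)\triangle\cT(Y^x)\big)\cup\big(\cT(X)\triangle\cT(Y)\big).
\]
Lemma \ref{lem:chain} gives two $X$-chains of length at most $n$ whose last
caps contain the non-empty set $T\cap\B^d$. The first starts at $x$ and the
second at some $y\in Y\setminus X$. Following the first and then the second
backwards shows that $y\in U(x,X)$, a contradiction.
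\end{proof}

\subsection{Stabilization for the Poisson point process}

Call a convex set $Q\subset\B^d$ \emph{deep} if $\conv_n(\cP_\la\cap Q)$ has
non-empty interior. By \eqref{eq:monotone}, a convex set containing a deep set
is deep.

\begin{lem}\label{lem:deep}
For $0<s\le1$, we have
$\P(C(w,s)\text{ is not deep})\le c_1e^{-c_2\la s^{d+1}}$.
\end{lem}

\begin{proof}
By affine invariance, all boxes of volume $1/\la$ are deep with the same
probability $p$, which depends only on $n$ and $d$. We have $p>0$, because with
positive probability the points in the box are the vertices of $n$
full-dimensional simplices, each lying in the interior of the previous one. By
Lemma \ref{lem:caps}(iii), the cap contains $\lfloor c\la s^{d+1}\rfloor$
disjoint open boxes of volume $1/\la$. By independence, none of them is deep
with probability $(1-p)^{\lfloor c\la s^{d+1}\rfloor}$.
\end{proof}

\begin{prop}\label{prop:stab}
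Let $x=u\cos\delta$ with $0<\delta<\pi/2$. Let $r\ge\delta$ and
$X=\cP_\la\cap C(u,3r)$. There is an event $G(r)$ with
\begin{equation}\label{eq:tail}
\P(G(r)^c)\le c_1e^{-c_2\la r^{d+1}}
\end{equation}
on which the following holds for every finite set $Y$ with
$X\subset Y\subset\B^d$.

\emph{(i)} If $Y\cap C(u,3r)=X$, then $D_xF(Y)=D_xF(X)$.

\emph{(ii)} We have
$|D_xF_\la(Y)|\le c\,\big(1+\#(Y\cap C(u,3r))+\la r^{d+1}\big)^d$.

\emph{(iii)} If $r=\delta$, then $x\in\inte\conv_n(X)$ and $D_xF(Y)=0$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:mass}, (i) and (ii) hold as soon as
$U(x,X)\subset C(u,3r)$. This inclusion is automatic if $r>\pi$, so we assume
$r\le\pi$ and put $s=r/(8n)$. Choose a maximal $s$-separated subset $\Lambda$
of the geodesic ball with centre $u$ and radius $2r+2s$. Comparing areas shows
that $\#\Lambda\le c$. Let $G(r)$ be the event that $C(w,s)$ is deep for all
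$w\in\Lambda$. Lemma \ref{lem:deep} gives \eqref{eq:tail}.

We claim that on $G(r)$,
\begin{equation}\label{eq:small}
\text{every $X$-vacant cap meeting $C(u,2r)$ has radius less than $2s$.}
\end{equation}
Indeed, let $C(w_0,\rho)$ meet $C(u,2r)$, with $2s\le\rho\le\pi$. Since
$\theta(u,w_0)\le2r+\rho$, a shortest arc from $w_0$ to $u$ contains a point
$w_1$ with $\theta(w_0,w_1)\le\rho-2s$ and $\theta(u,w_1)\le2r+2s$. Take
$w\in\Lambda$ within distance $s$ of $w_1$. By Lemma \ref{lem:caps}(i), the
deep cap $C(w,s)$ is included in $C(w_0,\rho)$ and in $C(u,3r)$. The non-empty
set $\inte\conv_n(\cP_\la\cap C(w,s))$ therefore lies both in $C(w_0,\rho)$ and
in $\inte\conv_n(X)$. So $C(w_0,\rho)$ is not $X$-vacant, which proves
\eqref{eq:small}.

Since $x\in C(u,r)$, it follows from \eqref{eq:small} and Lemma
\ref{lem:caps}(ii) that the $i$-th cap of an $X$-chain starting at $x$ is
included in $C(u,r+4is)$, successively for $i=1,\dots,2n$. Hence
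$U(x,X)\subset C(u,2r)$.

If $r=\delta$, every cap containing $x$ has radius at least $r>2s$, so none of
them is $X$-vacant. Thus $x\in\inte\conv_n(X)$ and $U(x,X)=\varnothing$. Lemma
\ref{lem:local}(i) then gives $D_xF(Y)=0$.
\end{proof}

\section{$L^p$ bounds and pointwise convergences}\label{sec:lp}

\begin{lem}\label{lem:moments}
Let $0<\|x\|<1$, and let $I\subset\B^d$ contain at most one point. Each of the
three quantities
\[
\P(D_xF(\cP_\la)\ne0),\qquad \|D_xF_\la(\cP_\la\cup I)\|_8,\qquad
\la\int_{\B^d}\P\big(D^2_{x,y}F(\cP_\la)\ne0\big)^{1/8}\,\dd y
\]
is at most $c_1e^{-c_2\la\delta(x)^{d+1}}$.
\end{lem}

\begin{proof}
Write $x=u\cos\delta$ and $b=\la\delta^{d+1}$. The first bound follows from
Proposition \ref{prop:stab}(iii).

For the second, define $r_j$ by $\la r_j^{d+1}=b+j$ for $j\ge0$. Let $J$ be the
first index such that $G(r_J)$ occurs, which is almost surely finite. The cost
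vanishes on $\{J=0\}$. For $j\ge1$, the event $\{J=j\}$ is included in
$G(r_j)\cap G(r_{j-1})^c$. The variable $\#(\cP_\la\cap C(u,3r_j))$ is Poisson
with mean at most $c(b+j)$, so its $L^{16d}$ norm is at most $c(1+b+j)$.
Proposition \ref{prop:stab}(ii) and the Cauchy--Schwarz inequality yield
\[
\|D_xF_\la(\cP_\la\cup I)\|_8\le
c\sum_{j\ge1}(1+b+j)^d\,\P(G(r_{j-1})^c)^{1/16}\le c_1e^{-c_2b}.
\]

For the third, let $\rho=\rho(y)$ be the smallest $r\ge\delta$ such that
$y\in C(u,r)$. If $\rho\le4\delta$, then $D^2_{x,y}F(\cP_\la)=0$ on $G(\delta)$
by Proposition \ref{prop:stab}(iii). If $\rho>4\delta$, the same holds on
$G(\rho/4)$ by Proposition \ref{prop:stab}(i), since $y\notin C(u,3\rho/4)$. As
$\rho\ge\delta$, in either case
\[
\P\big(D^2_{x,y}F(\cP_\la)\ne0\big)^{1/8}\le
c_1e^{-c_2b}\,e^{-c_2\la\rho(y)^{d+1}}.
\]
By Lemma \ref{lem:caps}(iii), the set $\{y:\la\rho(y)^{d+1}\le t\}$ has volume
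at most $ct/\la$ for all $t>0$. Hence
$\la\int_{\B^d}e^{-c_2\la\rho(y)^{d+1}}\dd y\le c$.
\end{proof}

In view of \eqref{eq:depth}, we have in particular
\begin{equation}\label{eq:domination}
\|\Delta_\la(h)\|_8\le c_1e^{-c_2h^{(d+1)/2}}
\qquad\text{for all }h>0,\ \la\ge1.
\end{equation}
Face numbers are affine invariants, but most intrinsic volumes are not. To
handle them, we compute the Jacobian of $A_\la$ on the space of flats. Such
Jacobians are classical, see \cite{FT71}.

\begin{lem}\label{lem:jacobian}
In the volume case, every Borel set $\cS$ of flats satisfies
\[
\la\,\mu(A_\la\cS)=\int_{\cS}
\big(1-(1-\eps^2)\tau(T)^2\big)^{-\frac{d+1}2}\,\mu(\dd T).
\]
\end{lem}

\begin{proof}
Let $q=d-k$. If $q=0$, flats are points and $\tau=0$, so the claim is clear. If
$q\ge1$, the affine Blaschke--Petkantschin formula
\cite[Theorem 7.2.7]{SW08} is the identity of measures on $(\R^d)^{q+1}$
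\[
\dd x_0\cdots\dd x_q=c\,\nabla^{d-q}\,\dd_Tx_0\cdots\dd_Tx_q\;\mu(\dd T).
\]
Here $T$ is the flat spanned by $x_0,\dots,x_q$, the measure $\dd_Tx$ is the
Lebesgue measure in $T$, and $\nabla$ is the $q$-volume of
$\conv\{x_0,\dots,x_q\}$. The linear part of $A_\la$ maps a vector $z$ to a
vector of squared length $\eps^2(\|z\|^2-(1-\eps^2)\langle z,e_d\rangle^2)$. So
$A_\la$ multiplies $q$-volumes in $T$ by
\[
J(T)=\eps^q\big(1-(1-\eps^2)\tau(T)^2\big)^{1/2}.
\]
It multiplies the left-hand side of the identity by $\la^{-(q+1)}$, and the
factors preceding $\mu(\dd T)$ by $J(T)^{d-q}J(T)^{q+1}$. Hence it multiplies
$\mu(\dd T)$ by $\la^{-(q+1)}J(T)^{-(d+1)}$. This is the claim, since
$\eps^{-q(d+1)}=\la^q$.
\end{proof}

\begin{prop}\label{prop:conv}
For each $h>0$, the variable $\Delta_\la(h)$ converges in $L^2$ as
$\la\to\infty$. Its limit $\Delta(h)$ is also the limit in probability of
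$\Delta_{\infty,t}(h)$ as $t\to\infty$.
\end{prop}

\begin{proof}
We drop $h$ from the notation. Fix $t>3\sqrt{2h}$, and put $x=A_\la(0,h)$ and
$\Delta_{\la,t}=D_xF_\la(\cP_\la\cap C(e_d,t\eps))$. Let $K,K',\cS$ be as in
\eqref{eq:limitcost}. By \eqref{eq:window} and \eqref{eq:monotone}, almost
surely, the $n$-th hulls before and after the insertion of $x$ are $A_\la K$
and $A_\la K'$ for all large $\la$. In the face case, this gives
$\Delta_{\la,t}=\Delta_{\infty,t}$. In the volume case, it gives
$\Delta_{\la,t}=-\la\mu(A_\la\cS)$, which tends to $\Delta_{\infty,t}$ by Lemma
\ref{lem:jacobian} and monotone convergence.

On the other hand, $t\eps/3\ge\delta(x)$ for large $\la$ by \eqref{eq:depth}.
Proposition \ref{prop:stab}(i) with $r=t\eps/3$ then gives
$\P(\Delta_\la\ne\Delta_{\la,t})\le c_1e^{-c_2t^{d+1}}$. Consequently,
\[
\limsup_{\la\to\infty}\,\E\big|\arctan\Delta_\la-\arctan\Delta_{\infty,t}\big|
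\le\pi c_1e^{-c_2t^{d+1}}.
\]
Since $t$ can be taken arbitrarily large, $\arctan\Delta_\la$ is Cauchy in
$L^1$, and $\arctan\Delta_{\infty,t}$ has the same limit as $t\to\infty$. Write
this limit as $\arctan\Delta$ with $\Delta\in[-\infty,\infty]$. By
\eqref{eq:domination} and Fatou's lemma, $\Delta\in L^8$. Thus
$\Delta_\la\to\Delta$ in probability, and also in $L^2$ by
\eqref{eq:domination}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Note that $0\le F(X)\le c+(\#X)^d$, so $F(\cP_\la)$ has moments of all orders.

\subsection{Results on expectations}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
\textit{Convergence.} With $\kappa_d=\Vol_d(\B^d)$, put
\[
m(\la)=\E F(\cP_\la)=e^{-\la\kappa_d}\sum_{j\ge0}\frac{\la^j}{j!}
\int_{(\B^d)^j}F(\{x_1,\dots,x_j\})\,\dd x_1\cdots\dd x_j .
\]
The series is entire, and differentiating it gives
$m'(\la)=\int_{\B^d}\E D_xF(\cP_\la)\,\dd x$. The integrand is rotation
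invariant. By \eqref{eq:polar}, \eqref{eq:domination} and Proposition
\ref{prop:conv},
\[
\la^{1+\beta-\gamma}m'(\la)=\omega_d\int_0^{\eps^{-2}}
\E\Delta_\la(h)\,(1-\eps^2h)^{d-1}\dd h\;\longrightarrow\;
L:=\omega_d\int_0^\infty\E\Delta(h)\,\dd h\in\R .
\]
In the face case we integrate $m'$ over $[1,\la]$ and obtain
$\la^{-\gamma}m(\la)\to L/\gamma$.

In the volume case, $\mu$-almost every flat meeting $\B^d$ contains a point $x$
with $0<\|x\|<1$. By Proposition \ref{prop:stab}(iii), such a flat meets
$\conv_n(\cP_\la)$ with probability tending to $1$. So $m(\la)\to0$ by
dominated convergence. We integrate $m'$ over $[\la,\infty)$ and obtain
$\la^{1-\gamma}m(\la)\to L/(\gamma-1)$.

\medskip\noindent
\textit{Positivity in the face case.} By Lemma \ref{lem:deep}, there is a
constant $R$ such that, for large $\la$, a cap of radius $R\eps$ is deep with
probability at least $1/2$. A deep cap meets $\conv_n(\cP_\la)$, and so it
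contains a vertex of this polytope. By Lemma \ref{lem:caps}(ii), one can find
$c\,\eps^{-(d-1)}=c\la^\gamma$ disjoint caps of radius $R\eps$. Hence
$\E N_{n,0,\la}\ge c\la^\gamma$. The points are almost surely in general
position. Thus all faces are simplices, and each vertex lies in a $k$-face as
soon as there are more than $k$ vertices. This gives
$(k+1)N_{n,k,\la}\ge N_{n,0,\la}-k$, and so $m(\la)\ge c\la^\gamma$ for large
$\la$.

\medskip\noindent
\textit{Positivity in the volume case.} The flats whose distance to the origin
lies in $(\cos\eps,1]$ have measure $(1-\cos^k\eps)V_k(\B^d)\ge c\,\eps^2$.
Each of them meets $\B^d$ inside a cap of radius $\eps$. By Lemma
\ref{lem:caps}(iii), this cap contains no point of $\cP_\la$ with probability
at least $e^{-c_1}$, and then the flat belongs to $\cT(\cP_\la)$. Hence
$m(\la)\ge c\,\eps^2=c\la^{\gamma-1}$.
\end{proof}

\subsection{Results on variances}

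Let $\cP_\la^{[s]}=A_\la(\cP^{[s]})\cap\B^d$. We use the covariance identity of
Last and Penrose \cite[Theorem 1.5]{LP11}, for the marked process in
$\B^d\times[0,1]$ ordered by the marks. It states that if
$\E f(\cP_\la)^2<\infty$, then
\begin{equation}\label{eq:LP}
\Var f(\cP_\la)=\la\int_{\B^d}\int_0^1
\E\Big[\E\big[D_xf(\cP_\la)\,\big|\,\cP_\la^{[s]}\big]^2\Big]\dd s\,\dd x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:var}]
\textit{Convergence.} Apply \eqref{eq:LP} to $F_\la$ and use \eqref{eq:polar}.
The points of $\cP$ outside $A_\la^{-1}(\B^d)$ are independent of those inside,
so we may condition on $\cP^{[s]}$ instead of $\cP_\la^{[s]}$. Thus
\[
\la^{-\gamma}\Var F_\la(\cP_\la)=\omega_d\int_0^{\eps^{-2}}\!\!\int_0^1
\E\Big[\E\big[\Delta_\la(h)\,\big|\,\cP^{[s]}\big]^2\Big]
(1-\eps^2h)^{d-1}\,\dd s\,\dd h .
\]
Conditional expectation is a contraction of $L^2$. So the integrand converges
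by Proposition \ref{prop:conv} and is dominated by \eqref{eq:domination}. This
gives the stated limit and its finiteness.

\medskip\noindent
\textit{Positivity.} By Jensen's inequality, the limit is at least
$\omega_d\int_0^\infty(\E\Delta(h))^2\,\dd h$. This is positive because
$\int_0^\infty\E\Delta(h)\,\dd h\ne0$ by Theorem \ref{thm:mean}.
\end{proof}

\subsection{Central limit theorems}

We use the following case of the second-order Poincar\'e inequality of Last,
Peccati and Schulte \cite[Theorem 6.1]{LPS16}; see also
\cite[Theorem 3.1]{LSY19} with $p=4$. Suppose that $f(\cP_\la)$ has variance
$\sigma^2\in(0,\infty)$, and that $\|D_xf(\cP_\la\cup I)\|_8\le M$ for almost
all $x\in\B^d$ and all $I\subset\B^d$ with $\#I\le1$. Put
\begin{gather*}
\Gamma=\la\int_{\B^d}\P(D_xf(\cP_\la)\ne0)^{1/4}\,\dd x,\\
\psi(x)=\la\int_{\B^d}\P(D^2_{x,y}f(\cP_\la)\ne0)^{1/8}\,\dd y,\qquad
\Psi=\la\int_{\B^d}\big(\psi(x)+\psi(x)^2\big)\,\dd x .
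\end{gather*}
Then, with a constant $c_M$ depending on $M$ only,
\begin{equation}\label{eq:LPS}
d_K(f(\cP_\la))\le c_M\bigg(\frac{\Psi^{1/2}+\Gamma^{1/2}}{\sigma^2}
+\frac{\Gamma}{\sigma^3}+\frac{\Gamma^{5/4}+\Gamma^{3/2}}{\sigma^4}\bigg).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:faces} and \ref{thm:volumes}]
The limits are given by Theorems \ref{thm:mean} and \ref{thm:var}, since
$1-\gamma=\frac2{d+1}$ and $2-\gamma=\frac{d+3}{d+1}$. For the normal
approximation, take $f=F_\la$. By Lemma \ref{lem:moments}, $M$ can be chosen
independently of $\la$, and
\[
\Gamma+\Psi\le c_1\la\int_{\B^d}e^{-c_2\la\delta(x)^{d+1}}\dd x\le c\la^\gamma,
\]
where the last step uses \eqref{eq:polar} and \eqref{eq:depth}. By Theorem
\ref{thm:var}, $\sigma^2\ge c\la^\gamma$ for large $\la$. So \eqref{eq:LPS}
gives $d_K(F(\cP_\la))=d_K(F_\la(\cP_\la))=O(\la^{-\gamma/2})$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

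\begin{itemize}
\item \textit{Sharpness of the rate.} The rate in Theorem \ref{thm:faces}
cannot be improved, for a standard reason. The distribution function of the
integer-valued variable $N_{n,k,\la}$ is constant on an open unit interval near
its mean. On that interval, the Gaussian distribution function with the same
mean and variance increases by at least $c\la^{-\gamma/2}$.
\item \textit{The constants.} The limits in Theorems \ref{thm:mean} and
\ref{thm:var} are necessarily those of \cite{CQ1}, where they are expressed
through scores of the parabolic hull peeling and their two-point correlations.
We do not rederive those expressions, which the proof does not need.
\item \textit{Other containers and deeper layers.} Lemmas \ref{lem:witness},
\ref{lem:chain} and \ref{lem:local} hold with the same proofs in any convex
body. They might therefore also shorten the treatment of polytopes in
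\cite{CQ2}, which we have not attempted. Our constants depend on $n$, and
nothing is claimed for layers whose index grows with $\la$.
\end{itemize}

\end{document}
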